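# A SHORT CONSTRUCTION OF THE MODULI SPACE OF SINGULAR PRINCIPAL BUNDLES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Schmitt's theorem that the $\delta$-semistable singular principal $G$-bundles on a projective manifold have a projective moduli space. The moduli space is obtained as a closed subscheme of the quotient of a vector space. No auxiliary moduli problem is used.

## INTRODUCTION

Ramanathan [14] constructed projective moduli spaces of principal bundles with reductive structure group $G$ on a curve. In higher dimensions, degenerate objects have to be added. Schmitt [15] introduced singular principal $G$-bundles for this purpose. Given a faithful representation $G\to \mathrm{SL}(V)$, these are torsion free sheaves $\mathcal A$ with an algebra homomorphism $\tau\colon \mathrm{Sym}^*(V\otimes\mathcal A)^G\to\mathcal O_X$. His main theorem provides a projective moduli space for every value of a stability parameter $\delta$.

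His proof converts $\tau$ into a homogeneous tensor field and then appeals to the analysis of semistable tensor fields by Gómez and Sols [6], where most of the work lies. The later versions for singular varieties ([2], [11]) and for arbitrary characteristic [5] also pass through an auxiliary moduli problem.

We show that this passage can be omitted. Choose an isomorphism $W\cong H^0(\mathcal A(n))$ and a trivialization of $\det\mathcal A$. The determinants of $r$-tuples of sections and the values of $\tau$ then form a single vector in a representation of $\mathrm{GL}(W)\times\mathbb C^*$. A one parameter subgroup has a limit at this vector exactly when two explicit inequalities hold. Adding them with suitable coefficients gives the expression that defines $\delta$-semistability.

Besides basic GIT and standard facts on flat families, we use three textbook results on sheaves without extra structure, recalled in 1.4. No result on decorated sheaves or singular principal bundles is assumed. Section 5 compares the proof with its predecessors and lists the ideas borrowed from them.

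**Notation.** Schemes are of finite type over $\mathbb C$, and points are closed. The base $X$ is a connected projective manifold of dimension $d\ge1$, with generic point $\eta$ and polarization $\mathcal O_X(1)$ of class $H$. Passing to a power of $\mathcal O_X(1)$ only rescales the variable in all polynomials, so we assume it very ample. We write $P(\mathcal F)$ for the Hilbert polynomial. The slope is normalized as $\mu(\mathcal F)=c_1(\mathcal F)H^{d-1}/(H^d\operatorname{rk}\mathcal F)$, so that $\mu(\mathcal F(n))=\mu(\mathcal F)+n$. Polynomials are ordered by their values at large integers. The symbols $(\ge)$ and $(\succeq)$ mean the weak inequality for "semistable" and the strict one for "stable".

## 1. PRELIMINARIES

**1.1. The algebra of invariants.** Fix a reductive group $G$ and a faithful representation $\rho\colon G\to\mathrm{SL}(V)$, and put $r:=\dim V$. For a vector space or coherent sheaf $\mathcal F$, set
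$$R(\mathcal F)=\bigoplus_{i\ge0}R_i(\mathcal F),\qquad R_i(\mathcal F):=\mathrm{Sym}^i(V\otimes\mathcal F)^G .$$
The Reynolds operator $f\mapsto f^\natural$ makes $R_i(\mathcal F)$ a functorial direct summand of $\mathrm{Sym}^i(V\otimes\mathcal F)$. Hence $R$ commutes with pullback and preserves surjections. By Hilbert's finiteness theorem, we may fix $s\geq 1$ such that $R(\mathbb C^r)$ is generated in degrees $\le s$.

**1.2. Quotients of vector spaces.** Let a reductive group $\Gamma$ act linearly on a vector space $\mathbb V$ with $\mathbb C[\mathbb V]^\Gamma=\mathbb C$, and let $\chi$ be a character of $\Gamma$. A point is *semistable* if some semi-invariant of weight $\chi^k$, $k>0$, does not vanish at it. It is *stable* if, in addition, its stabilizer is finite and its orbit is closed in the semistable locus $\mathbb V^{ss}$. We use the following facts ([13]; [10], Section 2 and Proposition 2.5).

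There is a good quotient of $\mathbb V^{ss}$, and it is projective. The stable locus $\mathbb V^s$ is the preimage of an open subset, over which the fibres are orbits. A closed invariant subscheme of $\mathbb V^{ss}$ has a good quotient, which is closed in that of $\mathbb V^{ss}$. Good quotients are categorical. Finally, $x$ is (semi)stable if and only if $\langle\chi,\lambda\rangle\,(\ge)\,0$ for every non-trivial one parameter subgroup $\lambda$ for which $\lim_{z\to0}\lambda(z)x$ exists.

**1.3. Two facts on families.**

a) Let $\mathcal A_S$ be an $S$-flat family of torsion free sheaves of rank $r$ on $X$, and $j\colon U\hookrightarrow S\times X$ the locus where it is locally free. The complement of $U$ has codimension $\ge2$ in each fibre. The depth of a flat sheaf is at least its depth along the fibre. Therefore $j_*\mathcal O_U=\mathcal O_{S\times X}$, and $\mathcal A_S\to j_*(\mathcal A_{S|U})$ is injective ([7], 6.3.1 and 5.10). The line bundle $\det\mathcal A_S$ extends $\bigwedge^r\mathcal A_{S|U}$ and commutes with base change.

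b) Let $\mathcal K$ be coherent on $S\times X$. The vanishing of a homomorphism $\mathcal K\to\mathcal O_{S\times X}$ after base change is represented by a closed subscheme of $S$. Indeed, for affine $S$, choose a surjection $\mathcal O_{S\times X}(-m)^{\oplus l}\to\mathcal K$. The composite is given by $l$ elements of $\mathcal O(S)\otimes H^0(\mathcal O_X(m))$, and their coordinates generate the required ideal.

**1.4. Estimates for sheaves.** We use the following results on torsion free sheaves on $X$.

* (Maruyama; [9], Theorem 3.3.7.) The sheaves with given Hilbert polynomial and $\mu_{\max}$ bounded above form a bounded family.
* (Grothendieck; [9], Lemma 1.7.9.) Among the saturated subsheaves of the members of a bounded family, those with slope at least a given constant form a bounded family.
* (Le Potier–Simpson; [17], Corollary 1.7, [9], Theorem 3.3.1.) There is a constant $b_0$ such that every slope semistable sheaf $\mathcal F$ of rank $\le r$ satisfies
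$$h^0(\mathcal F)\le \operatorname{rk}\mathcal F\cdot\beta(\mu(\mathcal F)),\qquad \beta(x):=\frac{H^d}{d!}\max\{x+b_0,0\}^d .$$

Let $P$ be the Hilbert polynomial of a sheaf of rank $r$ and degree zero, and $p$ a polynomial with the same leading term as $P/r$. For fixed $c$ and $n\gg0$, the function $\beta(n-c)$ is a polynomial in $n$ with the same leading term as $p$. Its next coefficient tends to $-\infty$ as $c\to\infty$. We can thus choose successively $c>0$, $c'>0$ and $n_0$ such that, for $n\ge n_0$ and $1\le k\le r$,
$$\beta(n-c)<p(n),\qquad (k-1)\beta(n+rc)+\beta(n-c')<k\,p(n).\tag{1}$$

Let $\mathfrak A$ be the family of torsion free sheaves with Hilbert polynomial $P$ and $\mu_{\min}\ge-c$. Call a non-zero saturated subsheaf of a member of $\mathfrak A$ *large* if its slope is $\ge -c'$, and *small* otherwise. The members of $\mathfrak A$ are themselves large.

**Lemma 1.4.1.** i) *The large sheaves form a bounded family.*

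ii) *If $\mathcal B$ is small, then $h^0(\mathcal B(n))<p(n)\operatorname{rk}\mathcal B$ for all $n\ge n_0$. In particular, $P(\mathcal B)\prec p\operatorname{rk}\mathcal B$.*

iii) *Let $\mathcal A$ be torsion free with Hilbert polynomial $P$. Suppose that for each torsion free quotient $\mathcal Q\neq0$ there is an $n\ge n_0$ with $h^0(\mathcal Q(n))\ge p(n)\operatorname{rk}\mathcal Q$. Then $\mathcal A\in\mathfrak A$.*

*Proof.* i) The members of $\mathfrak A$ have degree zero, so they satisfy $\mu_{\max}\le rc$. Apply the results of Maruyama and Grothendieck.

ii) All Harder–Narasimhan factors of $\mathcal B$ have slope $\le rc$, and the last has slope $<-c'$. Add up the Le Potier–Simpson estimates for these factors and use (1).

iii) For the last Harder–Narasimhan quotient $\mathcal Q$, we get $\beta(n+\mu(\mathcal Q))\ge p(n)>\beta(n-c)$. Hence $\mu(\mathcal Q)>-c$. $\square$

## 2. THE MODULI PROBLEM

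**2.1. Singular principal bundles.** Following [15], a *singular principal $G$-bundle* is a pair $(\mathcal A,\tau)$. Here $\mathcal A$ is torsion free of rank $r$ with trivial determinant, and $\tau\colon R(\mathcal A)\to\mathcal O_X$ is a homomorphism of $\mathcal O_X$-algebras which is non-zero in some positive degree. An *equivalence* is an isomorphism $\psi\colon\mathcal A_1\to\mathcal A_2$ with $\tau_1=\tau_2\circ R(\psi)$.

We fix the Hilbert polynomial $P=P(\mathcal A)$ and a positive polynomial $\delta\in\mathbb Q[x]$ of degree $<d$. Section 1.4 will be applied to
$$p:=(P-\delta)/r .$$

**2.2. Semistability.** Let $E:=\mathcal A_\eta$, a vector space over $\mathbb C(X)$. A *weighted filtration* consists of saturated subsheaves $0\subsetneq\mathcal A^1\subsetneq\dots\subsetneq\mathcal A^u\subsetneq\mathcal A$, $u\geq 1$, and positive rational numbers $\alpha_1,\dots,\alpha_u$. Choose a basis $e_1,\dots,e_r$ of $E$ adapted to the filtration, and give $V\otimes e_l$ the weight
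$$\gamma_l:=\sum_j\alpha_j\operatorname{rk}\mathcal A^j-r\sum_{j:\ e_l\in\mathcal A^j_\eta}\alpha_j .$$
Let $\gamma_{\min}$ be the least weight of a weight vector $f\in R_{s!}(E)$ with $\tau(f)\ne0$. Put
$$\mu(\mathcal A^\bullet,\underline\alpha;\tau):=-\frac{\gamma_{\min}}{s!},\qquad M(\mathcal A^\bullet,\underline\alpha):=\sum_j\alpha_j\bigl(P\operatorname{rk}\mathcal A^j-rP(\mathcal A^j)\bigr).$$
The pair $(\mathcal A,\tau)$ is *$\delta$-(semi)stable* if $M+\delta\mu\,(\succeq)\,0$ for all weighted filtrations. This is the definition of [15], 2.2. There, the generic weight is computed on a module $\mathbb U(s)$ which maps equivariantly onto $R_{s!}(\mathbb C^r)$ by multiplication, and this gives the same number.

We now rewrite the definition. A *chain* $\mathcal B^\bullet$ is a sequence $\mathcal B^1\supseteq\dots\supseteq\mathcal B^m$ of saturated subsheaves of $\mathcal A$, with $m\ge0$. It is *admissible* if $m\ge1$ and no member is $0$ or $\mathcal A$. We use the same words for subspaces of a vector space. For $e\in E$, let $\operatorname{wt}(e):=\#\{k\mid e\in\mathcal B^k_\eta\}$.

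Call a tuple $(x_1,\dots,x_i)$ of vectors of $E$, $i\geq 1$, *active* if
$$\tau\Bigl(\bigl((v_1\otimes x_1)\cdots(v_i\otimes x_i)\bigr)^\natural\Bigr)\ne0\quad\text{for some }v_1,\dots,v_i\in V .$$
The left hand side is multilinear in the $x_l$, and active tuples exist. Define
$$\varepsilon(\mathcal B^\bullet):=\sup_{(x_1,\dots,x_i)\text{ active}}\frac{\operatorname{wt}(x_1)+\dots+\operatorname{wt}(x_i)}{i},$$
$$D(\mathcal B^\bullet):=\delta\,\varepsilon(\mathcal B^\bullet)+\sum_{k=1}^m\bigl(p\operatorname{rk}\mathcal B^k-P(\mathcal B^k)\bigr).$$
Clearly $0\le\varepsilon\le m$. Deleting a member of the chain does not increase $\varepsilon$, and deleting a member equal to $\mathcal A$ lowers it by exactly $1$.

Since $M$ and $\mu$ are homogeneous in $\underline\alpha$, we may assume that the $\alpha_j$ are integers. Repeating each $\mathcal A^j$ exactly $\alpha_j$ times then identifies weighted filtrations with admissible chains.

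**Lemma 2.2.1.** i) *The supremum $\varepsilon(\mathcal B^\bullet)$ is attained by a tuple of length $\le s$.*

ii) *The pair $(\mathcal A,\tau)$ is $\delta$-(semi)stable if and only if $D(\mathcal B^\bullet)\,(\succeq)\,0$ for all admissible chains.*

*Proof.* i) Take a basis $e_1,\dots,e_r$ adapted to the chain. The numbers $\operatorname{wt}(e_l)$ define a second grading of $\mathrm{Sym}^*(V\otimes E)$, preserved by $\natural$. Each $e\in E$ is a combination of basis vectors of weight $\ge\operatorname{wt}(e)$, so tuples of basis vectors suffice to compute $\varepsilon$. Thus $\varepsilon$ is the supremum of $\operatorname{wt}(f)/\deg f$ over all bihomogeneous $f\in R(E)$ of positive degree with $\tau(f)\ne0$.

Such an $f$ is a combination of products of bihomogeneous elements of degrees $1,\dots,s$, each product having the bidegree of $f$. On one of these products $\tau$ is non-zero, hence also on all of its factors. One of these factors has a ratio at least that of $f$. Only finitely many ratios occur in degrees $\le s$, which proves i).

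ii) If the supremum is attained by $f$ of degree $i\le s$, it is also attained by $f^{s!/i}\in R_{s!}(E)$. As $\gamma_l=\sum_k\operatorname{rk}\mathcal B^k-r\operatorname{wt}(e_l)$, we obtain $\mu=r\varepsilon-\sum_k\operatorname{rk}\mathcal B^k$. Therefore $M+\delta\mu=rD$. $\square$

*Example* 2.2.2. For $G=\mathrm{SL}(V)$ we may take $s=r$, and the active tuples of length $\le r$ are the bases of $E$. Then $\varepsilon=\frac1r\sum_k\operatorname{rk}\mathcal B^k$, the parameter $\delta$ cancels, and we recover Gieseker (semi)stability.

**2.3. Families and the moduli functors.** A *family* over $S$ consists of an $S$-flat coherent sheaf $\mathcal A_S$ on $S\times X$ and an algebra homomorphism $\tau_S\colon R(\mathcal A_S)\to\mathcal O_{S\times X}$, whose fibres are singular principal $G$-bundles with Hilbert polynomial $P$. The condition on the determinant is understood scheme-theoretically, as for the quot scheme with fixed determinant in [15], 4.1: the line bundle $\det\mathcal A_S$ is trivial locally over $S$. Equivalence is defined as in 2.1.

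We write $\underline{\mathbf M}(\rho)^{\delta\text{-}(s)s}_P(S)$ for the set of equivalence classes of families with $\delta$-(semi)stable fibres. By 1.1, this is a functor of $S$.

## 3. THE MAIN RESULT

**Theorem** (Schmitt [15]). *The functor $\underline{\mathbf M}(\rho)^{\delta\text{-}ss}_P$ is corepresented by a projective scheme $\mathcal M^{ss}$, and an open subscheme $\mathcal M^s\subset\mathcal M^{ss}$ is a coarse moduli space for $\underline{\mathbf M}(\rho)^{\delta\text{-}s}_P$. That is, there are natural transformations*
$$\vartheta^{(s)s}\colon\underline{\mathbf M}(\rho)^{\delta\text{-}(s)s}_P\longrightarrow h_{\mathcal M^{(s)s}}$$
*with the following properties.*

1. *Each natural transformation from $\underline{\mathbf M}(\rho)^{\delta\text{-}(s)s}_P$ to the functor of points of a scheme $\mathcal N$ equals $h(\varphi)\circ\vartheta^{(s)s}$ for a unique morphism $\varphi\colon\mathcal M^{(s)s}\to\mathcal N$.*
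2. *The map $\vartheta^s(\operatorname{Spec}\mathbb C)$ is bijective.*

## 4. PROOF OF THE MAIN RESULT

**4.1. The choice of the twist.**

**Lemma 4.1.1.** *There is an $n\ge n_0$ with $p(n)>0$, $\delta(n)>0$, and the following properties.*

a) *If $\mathcal B$ is large, then $\mathcal B(n)$ is globally generated and has no higher cohomology.*

b) *A singular principal bundle $(\mathcal A,\tau)$ with $\mathcal A\in\mathfrak A$ is $\delta$-(semi)stable if and only if $D(\mathcal B^\bullet)(n)\,(\ge)\,0$ for all admissible chains of large subsheaves.*

*Proof.* Everything except b) holds for $n\gg0$, by Lemma 1.4.1 i). By Lemma 1.4.1 ii), deleting a small member of a chain strictly decreases $D$. The empty chain has $D=0$. So $\delta$-(semi)stability can be tested on admissible chains of large subsheaves.

Fix large subsheaves $\mathcal A\supsetneq\mathcal F_1\supsetneq\dots\supsetneq\mathcal F_u$, so that $u<r$. Consider the chains in which they occur with multiplicities $\alpha\in\mathbb Z_{\ge0}^u\setminus\{0\}$. By Lemma 2.2.1 i), we have $\varepsilon=\max_{\xi\in\Xi}\langle\xi,\alpha\rangle$, where $\Xi$ is the set of vectors
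$$\Bigl(\tfrac1i\,\#\{l\mid x_l\in\mathcal F_{j,\eta}\}\Bigr)_{j=1,\dots,u},\qquad (x_1,\dots,x_i)\text{ active},\ i\le s.$$
The orthant is thus covered by finitely many rational polyhedral cones, depending only on $\Xi$, on each of which $D$ is linear in $\alpha$. Fix finitely many non-zero integral generators for each cone. Each of the conditions $D\,(\succeq)\,0$ and $D(n)\,(\ge)\,0$ holds for all $\alpha$ as soon as it holds for these generators.

As $(\mathcal A,\tau)$ and the $\mathcal F_j$ vary, only finitely many sets $\Xi$ and polynomials $P(\mathcal F_j)$ occur. Hence the generators yield only finitely many polynomials $D$. Take $n$ so large that each of them has its eventual sign at $n$. $\square$

Fix such an $n$ and a vector space $W$ of dimension $N:=P(n)=rp(n)+\delta(n)$.

**4.2. The parameter space.** Put $\mathcal W:=W\otimes\mathcal O_{S\times X}(-n)$. A *marking* of a family $(\mathcal A_S,\tau_S)$ consists of a homomorphism $q\colon\mathcal W\to\mathcal A_S$ which is generically surjective on each fibre, and an isomorphism $\theta\colon\det\mathcal A_S\to\mathcal O_{S\times X}$. It is a *framing* if, for each $y\in S$, the sheaf $\mathcal A_y(n)$ is globally generated without higher cohomology and $q$ induces an isomorphism $W\cong H^0(\mathcal A_y(n))$. In that case $q$ is surjective.

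Let $L_i:=H^0(\mathcal O_X(in))$. Choose $s'\ge s$ such that $R(W)$ is generated in degrees $\le s'$, and set
$$\mathbb V:=\mathrm{Hom}\Bigl(\bigwedge\nolimits^{r}W,L_r\Bigr)\oplus\mathbb T,\qquad \mathbb T:=\bigoplus_{i=1}^{s'}\mathrm{Hom}\bigl(R_i(W),L_i\bigr).$$
A marked family defines a morphism $(\omega,t)\colon S\to\mathbb V$ by
$$\omega:=\theta\circ\bigwedge\nolimits^{r}q,\qquad t:=\bigl(\tau_S\circ R_i(q)\bigr)_{1\le i\le s'} .$$
Here $\omega$ is first defined where $\mathcal A_S$ is locally free and then extended by 1.3 a). The construction commutes with base change.

**Proposition 4.2.1.** *Framed families, up to isomorphism, are represented by a quasi-projective scheme $\mathfrak Y$.*

*Proof.* In the quot scheme of quotients of $W\otimes\mathcal O_X(-n)$ with Hilbert polynomial $P$, torsion freeness and the framing conditions on $q$ are open. In this open subscheme, take the fibre over $[\mathcal O_X]$ of the determinant morphism to $\mathrm{Pic}(X)$. The choices of $\theta$ form a $\mathbb C^*$-bundle $\mathfrak Q$ over that fibre.

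The relations among the generators of $R(W)$ cut out a closed subscheme $\mathfrak T\subset\mathbb T$. It parametrizes graded algebra homomorphisms $R(W)\to\bigoplus_iL_i$, so its $S$-points are the algebra homomorphisms $R(\mathcal W)\to\mathcal O_{S\times X}$. Since $R(q)$ is surjective, giving $\tau_S$ amounts to giving such a homomorphism which vanishes on all $\ker R_i(q)$.

The pullback of $\ker R_i(q)$ under a base change surjects onto the new kernel. By 1.3 b), each vanishing condition therefore defines a closed subscheme of $\mathfrak Q\times\mathfrak T$. Let $\mathfrak Y$ be the open part $t\ne0$ of their intersection. $\square$

**4.3. The group action.** The group $\Gamma:=\mathrm{GL}(W)\times\mathbb C^*$ acts on markings and on $\mathbb V$ by
$$(g,\zeta)\cdot(q,\theta)=(q\circ g^{-1},\,\zeta\theta),\qquad (g,\zeta)\cdot(\omega,t)=\Bigl(\zeta\,\omega\circ\bigwedge\nolimits^{r}g^{-1},\ t\circ R(g^{-1})\Bigr).$$
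The morphism $\iota\colon\mathfrak Y\to\mathbb V$ defined by the universal family is equivariant. The subgroup $(z^{-1}\mathrm{id},1)$ contracts $\mathbb V$ to the origin, so $\mathbb C[\mathbb V]^\Gamma=\mathbb C$. We apply 1.2 to the character
$$\chi(g,\zeta):=\zeta^{\ell p(n)}\det(g)^{-\ell},$$
where $\ell>0$ is a denominator of $p(n)$.

Every one parameter subgroup of $\Gamma$ can be written, in a suitable basis $u_1,\dots,u_N$ of $W$, as
$$\lambda(z)=\bigl(\mathrm{diag}(z^{w_1-a},\dots,z^{w_N-a}),\ z^{b-ra}\bigr)$$
with integers $a$, $b$, $w_l$ and $\min_l w_l=0$. The subspaces $W^k:=\langle u_l\mid w_l\ge k\rangle$, $1\le k\le\max_l w_l$, form a chain which is empty or admissible. Every admissible chain arises in this way. Since $N=rp(n)+\delta(n)$, we have
$$\tfrac1\ell\langle\chi,\lambda\rangle=\delta(n)\,a+p(n)\,b-\sum_k\dim W^k.\tag{2}$$
Moreover, $\lambda(z)$ multiplies
$$\begin{aligned}&\omega(u_{l_1}\wedge\dots\wedge u_{l_r})&&\text{by }\ z^{\,b-w_{l_1}-\dots-w_{l_r}},\\ &t\bigl(((v_1\otimes u_{l_1})\cdots(v_i\otimes u_{l_i}))^\natural\bigr)&&\text{by }\ z^{\,ia-w_{l_1}-\dots-w_{l_i}}.\end{aligned}\tag{3}$$
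Taking all $w_l=0$ and $(a,b)=(0,-1)$ or $(-1,0)$ shows that semistable points satisfy $\omega\ne0$ and $t\ne0$.

**Theorem 4.3.1.** *The point $x=(\omega,t)$ of a marked singular principal bundle $(\mathcal A,\tau,q,\theta)$ is (semi)stable if and only if $(\mathcal A,\tau)$ is $\delta$-(semi)stable and the marking is a framing.*

*Proof. Step 1: the numerical criterion.* Trivialize $\mathcal O_X(n)$ at $\eta$. Then $q$ gives a map $W\to E$, $u\mapsto\bar u$, whose image spans $E$. For $\lambda$ as above, let $\mathcal B^k\subset\mathcal A$ be the saturated subsheaf whose generic fibre is spanned by the image of $W^k$. We claim that $\lim_{z\to0}\lambda(z)x$ exists if and only if
$$b\ge\sum_k\operatorname{rk}\mathcal B^k\qquad\text{and}\qquad a\ge\varepsilon(\mathcal B^\bullet).\tag{4}$$

The first coordinate in (3) is non-zero exactly when $\bar u_{l_1},\dots,\bar u_{l_r}$ is a basis of $E$. Such a basis has at most $\operatorname{rk}\mathcal B^k$ members with $w_l\ge k$. Choosing a basis of the smallest $\mathcal B^k_\eta$ among the $\bar u_l$ with $w_l\ge k$, and extending it step by step, achieves equality for all $k$. This gives the first condition.

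The second coordinate is non-zero for some $v_1,\dots,v_i$ exactly when $(\bar u_{l_1},\dots,\bar u_{l_i})$ is active. For such a tuple, the mean of the $w_{l_j}$ is at most $\varepsilon$, because $w_l\le\operatorname{wt}(\bar u_l)$. To see that $\varepsilon$ is reached, take a tuple of length $\le s$ which attains it. Expand each entry $e$ in terms of the $\bar u_l$ with $w_l\ge\operatorname{wt}(e)$. By multilinearity, one of the resulting tuples is active. This proves the claim.

If the chain is empty, (4) reads $a,b\ge0$, and (2) is positive unless $\lambda$ is trivial. Otherwise, (2) is smallest when equality holds in (4). The integrality of $a$ is no obstacle, since we may multiply all $w_l$ by $s!$. Thus $x$ is (semi)stable if and only if
$$\Delta(W^\bullet):=\delta(n)\,\varepsilon(\mathcal B^\bullet)+\sum_k\bigl(p(n)\operatorname{rk}\mathcal B^k-\dim W^k\bigr)\ (\ge)\ 0\tag{5}$$
for all admissible chains $W^\bullet$ in $W$.

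*Step 2: either side of the theorem implies that $\mathcal A\in\mathfrak A$ and that the marking is a framing.* Let $\mathcal Q=\mathcal A/\mathcal B$ be any non-zero torsion free quotient.

Suppose that $(\mathcal A,\tau)$ is $\delta$-semistable. Since $\varepsilon\le1$ for a chain with one member, we have $P(\mathcal B)\preceq p\operatorname{rk}\mathcal B+\delta$. This means $P(\mathcal Q)\succeq p\operatorname{rk}\mathcal Q$. So $\mathcal A\in\mathfrak A$ by Lemma 1.4.1 iii).

Suppose that $x$ is semistable, and let $W^1\subsetneq W$ be the kernel of $W\to H^0(\mathcal Q(n))$. Then $\mathcal B^1\subset\mathcal B$, and (5) gives $\dim W^1\le p(n)\operatorname{rk}\mathcal B+\delta(n)$. This is trivially true also when $W^1=0$. Hence $h^0(\mathcal Q(n))\ge p(n)\operatorname{rk}\mathcal Q$, and again $\mathcal A\in\mathfrak A$. A non-zero kernel of $W\to H^0(\mathcal A(n))$ would give a chain with $\mathcal B^1=0$ and $\varepsilon=0$, violating (5). By Lemma 4.1.1 a), this map is therefore bijective and the marking is a framing.

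*Step 3: comparison.* We may now assume $\mathcal A\in\mathfrak A$ and $W=H^0(\mathcal A(n))$.

Suppose that (5) holds, and let $\mathcal B^\bullet$ be an admissible chain of large subsheaves. By Lemma 4.1.1 a), it comes from the admissible chain $W^k:=H^0(\mathcal B^k(n))$, and $D(\mathcal B^\bullet)(n)=\Delta(W^\bullet)$. By Lemma 4.1.1 b), $(\mathcal A,\tau)$ is $\delta$-(semi)stable.

Conversely, let $(\mathcal A,\tau)$ be $\delta$-(semi)stable and $W^\bullet$ admissible. We have $0\ne W^k\subset H^0(\mathcal B^k(n))$. The $k$-th summand in (5) is

* positive if $\mathcal B^k$ is small, by Lemma 1.4.1 ii);
* greater than $rp(n)-N=-\delta(n)$ if $\mathcal B^k=\mathcal A$;
* at least $p(n)\operatorname{rk}\mathcal B^k-P(\mathcal B^k)(n)$ otherwise.

Delete the members of the first two kinds, and call the remaining chain $\mathcal C^\bullet$. A deletion of the first kind does not increase $\varepsilon$, and one of the second kind lowers it by $1$. Hence $\Delta(W^\bullet)\ge D(\mathcal C^\bullet)(n)$, with strict inequality if anything was deleted. If $\mathcal C^\bullet$ is empty, this gives $\Delta(W^\bullet)>0$. Otherwise, (5) follows from Lemma 4.1.1 b). $\square$

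Consequently, $\mathfrak Y^{(s)s}:=\iota^{-1}(\mathbb V^{(s)s})$ represents the framed families of $\delta$-(semi)stable singular principal bundles.

**4.4. The embedding.**

**Proposition 4.4.1.** *The morphism $\iota\colon\mathfrak Y^{ss}\to\mathbb V^{ss}$ is a closed immersion.*

*Proof.* It suffices to show that it is a proper monomorphism ([7], 18.12.6).

For a framed family, contraction with $\omega$ gives a map $\mathcal W\to(\bigwedge^{r-1}\mathcal W)^\vee$. Its kernel equals $\ker q$ where $\mathcal A_S$ is locally free, and hence everywhere, by 1.3 a). Thus $\omega$ determines the quotient $q$. As $q$ is surjective, $\omega$ then determines $\theta$, and $t$ determines $\tau_S$. So $\iota$ is a monomorphism.

Our schemes are quasi-projective, so the valuative criterion may be tested on curves. Let $C$ be a smooth connected affine curve, $0\in C$ a point cut out by a function $z$, and $C^\circ:=C\setminus\{0\}$. Let $(\mathcal A^\circ,\tau^\circ,q^\circ,\theta^\circ)$ be a framed family over $C^\circ$ for which $(\omega,t)$ extends to a morphism $C\to\mathbb V^{ss}$. We must extend the family over $C$.

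Let $\mathcal F$ be the image of $\mathcal W$ in the direct image of $\mathcal A^\circ$ on $C\times X$. It is a coherent torsion free extension of $\mathcal A^\circ$. Define $\mathcal F\subset\mathcal A_C\subset\mathcal F^{\vee\vee}$ by letting $\mathcal A_C/\mathcal F$ be the $z$-power torsion of $\mathcal F^{\vee\vee}/\mathcal F$. Then $\mathcal A_C$ is a $C$-flat extension of $\mathcal A^\circ$. Its fibre over $0$ is torsion free, because of the injections
$$\mathcal A_C/z\mathcal A_C\ \hookrightarrow\ \mathcal F^{\vee\vee}/z\mathcal F^{\vee\vee}\ \hookrightarrow\ \mathcal Hom(\mathcal F^\vee,\mathcal O_{\{0\}\times X}).$$

Let $U\subset C\times X$ be the locus where $\mathcal F$ is locally free. Its complement has codimension $\ge2$, so $U$ meets $\{0\}\times X$. On $U$, the map $q\colon\mathcal W\to\mathcal A_C$ is a surjection of vector bundles.

Since $\mathfrak T$ is closed in $\mathbb T$, the morphism $t$ defines an algebra homomorphism $R(\mathcal W)\to\mathcal O_{C\times X}$. This homomorphism vanishes on $\ker R(q)$, and $\omega$ vanishes on $\ker\bigwedge^rq$, because this is so over $C^\circ$. Over $U$, they therefore descend to
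$$\tau_C\colon R(\mathcal A_C)\to\mathcal O,\qquad\theta\colon\det\mathcal A_C\to\mathcal O,$$
and both extend to $C\times X$ by normality.

The map $\theta$ is invertible off the prime divisor $\{0\}\times X$. It does not vanish identically along this divisor, as $\omega(0)\ne0$, so it is an isomorphism. Since $t(0)\ne0$, the fibre over $0$ is a marked singular principal bundle. Its point $(\omega(0),t(0))$ is semistable, so its marking is a framing, by Theorem 4.3.1. We obtain the required morphism $C\to\mathfrak Y^{ss}$. $\square$

**4.5. Conclusion.** By Proposition 4.4.1 and 1.2, there is a good quotient $\mathfrak Y^{ss}\to\mathcal M^{ss}$ with $\mathcal M^{ss}$ projective. Moreover, $\mathfrak Y^s$ is the preimage of an open subscheme $\mathcal M^s$, and $\mathfrak Y^s\to\mathcal M^s$ is a good quotient whose fibres are orbits.

Consider a family of $\delta$-(semi)stable singular principal bundles over $S$. Its sheaves lie in $\mathfrak A$, by Step 2 above. By Lemma 4.1.1 a) and base change, the direct image of $\mathcal A_S(n)$ on $S$ is locally free of rank $N$. Hence framings exist locally on $S$, and any two differ by a morphism to $\Gamma$. The resulting local morphisms to $\mathfrak Y^{(s)s}$ therefore glue after composition with the quotient map. This defines $\vartheta^{(s)s}$.

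Let $\vartheta'$ be a natural transformation from the moduli functor to $h_{\mathcal N}$. Applied to the universal family, it gives a morphism $\mathfrak Y^{(s)s}\to\mathcal N$. This morphism is invariant, because $\Gamma$ changes only the framing. So it factors through a unique $\varphi\colon\mathcal M^{(s)s}\to\mathcal N$. Every family is locally a pullback of the universal one, whence $\vartheta'=h(\varphi)\circ\vartheta^{(s)s}$. This identity, evaluated on the universal family, also determines $\varphi$. This proves property 1.

Finally, the $\Gamma$-orbits in $\mathfrak Y^s$ correspond to the equivalence classes of $\delta$-stable singular principal bundles. This proves property 2 and completes the proof of the Theorem. $\square$

## 5. RELATION TO EARLIER CONSTRUCTIONS

**5.1. What is no longer needed.** The proof in [15] divides its parameter space by $\mathbb C^*$ and maps the result, by a finite morphism of Veronese type, to a parameter space of tensor fields. The semistable points there are determined in [6]. That analysis uses Grothendieck's embedding of the quot scheme, with a second twist much larger than the first. It also has to treat quotients with torsion, and it compares three forms of semistability.

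In the present proof there is one parameter space and one twist, and stability is only examined for torsion free sheaves. The components of $\tau$ keep their different degrees. The Hilbert–Mumford computation consists of (2), (3) and (4). Theorem 4.3.1 serves both to identify the semistable locus and to prove properness. The three results quoted in 1.4 are also used in [6].

The construction in [5] replaces tensor fields by another kind of homogeneous decoration and develops the moduli theory of the latter. It covers positive characteristic, which we do not treat. The stack-theoretic construction in [4] concerns honest singular bundles with their parameter-free notion of semistability. It obtains a proper good moduli space from the general existence theory for stacks.

**5.2. What is borrowed.** The tensor $\omega$ is Gieseker's [3], and it was used for decorated bundles in [16] and [5]. Quotients of vector spaces by means of a character follow King [10], and they were applied to sheaves in [1]. The parametrization of $\tau$ in 4.2 follows [15], and 1.3 b) is an easy case of a lemma in [6].

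The division into large and small subsheaves goes back to Simpson and Le Potier (see [17], [9]). It is combined with the shift of $P$ by $\delta$ in [8] and [6]. The cone argument in 4.1 and the monotonicity of $\varepsilon$ are the counterparts of Lemmas 1.4 and 1.6 of [6]. The extension with torsion free special fibre in 4.4 is of the kind used by Langton [12].

The contribution of this note is to treat $\tau$ directly, through the mean weight $\varepsilon$ and the linear action of $\mathrm{GL}(W)\times\mathbb C^*$ on the pair $(\omega,t)$.
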